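\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\en}[1]{\|#1\|_{\mathcal E}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\dl}{\,d\lambda}
\newcommand{\itl}{\int_0^t\!\!\int}

\title[Light-particle limit in two and three dimensions]{Optimal rates and global convergence in the light-particle limit of the Vlasov--Fokker--Planck--Navier--Stokes system in two and three dimensions}
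\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the light-particle limit of weak entropy solutions to the Vlasov--Fokker--Planck--Navier--Stokes system with large data, on the torus and in the whole space of dimension two or three. As long as the limiting flow is regular, the kinetic distribution converges at the rate $\e$, while the density, the particle flux and the fluid velocity converge at the rate $\e^2$ in strong norms. These rates are attained. Vacuum is allowed, and ill-prepared data are covered after an explicit initial correction. Without any regularity assumption, we prove convergence of a subsequence, on any time interval, to a Leray solution and a density advected and diffused by it. This extends the two-dimensional theorems of Choi and Jung and of Goudon, Jabin, and Vasseur. The main tool is a shifted relative entropy which makes the Trudinger--Moser inequality unnecessary.
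\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a suspension of light Brownian particles which exchange momentum with a viscous incompressible fluid through Stokes drag. Let $d\in\{2,3\}$, and let $\Omega$ be $\T^d=\R^d/\mathbb Z^d$ or $\R^d$. In the scaling of Goudon, Jabin, and Vasseur \cite{GJV1}, the particle distribution $f^\e(t,x,\xi)$ and the fluid velocity $v^\e(t,x)$ solve
\begin{equation}\label{main}
\begin{aligned}
&\pa_tf^\e+\frac1\e\,\xi\cdot\nabla_xf^\e=\frac1{\e^2}\nabla_\xi\cdot\big(\nabla_\xi f^\e+(\xi-\e v^\e)f^\e\big),\qquad (x,\xi)\in\Omega\times\R^d,\\
&\pa_tv^\e+v^\e\cdot\nabla v^\e+\nabla P^\e-\Delta v^\e=F^\e:=\frac1\e\int_{\R^d}(\xi-\e v^\e)f^\e\,d\xi,\qquad \dv v^\e=0 .
\end{aligned}
\end{equation}
Global weak solutions for fixed $\e$ are constructed in \cite{CKL} in the whole space and in \cite{DH} on the torus.

The limit $\e\to0$ was justified on $\T^2$ in \cite{GJV1} by compactness. The work closest to ours is that of Choi and Jung \cite{CJ}, who made it quantitative for weak solutions on $\T^2$ and $\R^2$. They assume well-prepared data and a positive limiting density $\rho$ such that $\nabla\log\rho$ is bounded and Lipschitz. They obtain the rate $\e$ in strong norms, and the rate $\e^2$ for the density and the velocity in negative Sobolev norms. We refer to \cite{CJ} for related models and scalings.

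For smooth solutions, Fang, Qi, and Wen \cite{FQW} proved the rate $\e$ in $\R^3$ for small perturbations of equilibrium. Li and Wen \cite{LW} proved the rate $\e$ in $\R^2$ for large data, allowing vacuum and an initial layer. Both results are pointwise and global in time. To our knowledge, the limit of \eqref{main} has not been justified for large weak solutions in three dimensions, and the rate $\e^2$ has not been obtained in a strong norm in either dimension. We prove both.

The obstacle in three dimensions is that the particle density $\rho^\e$ is bounded only in $L\log L$. The usual relative entropy produces the term
\begin{equation}\label{bad}
\int_\Omega(\rho^\e-\rho)(v^\e-v)\cdot\nabla\log\rho\,dx,
\end{equation}
which \cite{CJ} controls by the two-dimensional Trudinger--Moser inequality. We avoid this term. Let $M$ be the standard Maxwellian, and write $f^\e=hM$. To compare $f^\e$ with a reference state $gM$, we use essentially the entropy of $1+h-g$ relative to the constant $1$. Where $h$ is large, this behaves like the physical entropy, for which the drag terms cancel. Elsewhere it behaves like a squared $L^2$ distance. The logarithm of $g$ never appears, so vacuum causes no difficulty. The idea of removing the dependence of a relative entropy on the reference state at large densities was used by Fischer \cite{Fis} for reaction--diffusion systems, with a different functional. To reach second order, we take for $g$ the exact solution of the linear kinetic equation driven by the limiting flow.

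\subsection{Formal asymptotic limit and initial correction}
Set
\[
\rho^\e=\int f^\e\,d\xi,\qquad m^\e=\int\xi f^\e\,d\xi,\qquad \Pi^\e=\int(\xi\otimes\xi-I)f^\e\,d\xi .
\]
The balances of mass and momentum are $\pa_t\rho^\e+\e^{-1}\dv m^\e=0$ and $\e\pa_tm^\e+\nabla\rho^\e+\dv\Pi^\e=-F^\e$, where $F^\e=\e^{-1}m^\e-\rho^\e v^\e$. Eliminating $F^\e$ and writing $\PP$ for the Leray projection, we find
\begin{align*}
&\pa_t(\rho^\e-\e\dv m^\e)+\dv(\rho^\e v^\e)-\Delta\rho^\e=\dv\dv\Pi^\e,\\
&\pa_t(v^\e+\e\PP m^\e)+\PP\dv(v^\e\otimes v^\e)-\Delta v^\e=-\PP\dv\Pi^\e .
\end{align*}
After a layer of duration $\e^2$, one expects $m^\e=O(\e)$ and $\Pi^\e=O(\e^2)$. The limiting system is therefore
\begin{equation}\label{lim}
\pa_t\rho+\dv(\rho v)=\Delta\rho,\qquad \pa_tv+v\cdot\nabla v+\nabla P=\Delta v,\qquad\dv v=0 .
\end{equation}
It should be accurate to second order if it is started from the corrected data
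\begin{equation}\label{slip}
\tilde\rho(0)=\rho_0-\e\dv m_0,\qquad \tilde v(0)=v_0+\e\PP m_0 .
\end{equation}

\subsection{Main results}
We write
\[
M(\xi)=(2\pi)^{-d/2}e^{-|\xi|^2/2},\qquad d\gamma=M\,d\xi,\qquad d\lambda=dx\,d\gamma,\qquad\av\phi=\int\phi\,d\gamma,\qquad N=-\Delta_\xi+\xi\cdot\nabla_\xi .
\]
Differential operators without a subscript act in $x$. We abbreviate $L^q(0,T;Y)$ to $L^qY$, and we put
\[
\en w=\|w\|_{L^\infty L^2}+\|\nabla w\|_{L^2L^2}.
\]
For a divergence-free field $u$, we denote by $\cS_ub_0$ the solution of $\pa_tb+\dv(bu)=\Delta b$ with datum $b_0\in L^1$; see Appendix \ref{app:ad}. We use the solution class of \cite{CJ}.

\begin{definition}\label{def}
Let $f_0^\e$ be a probability density with $(|x|+|\xi|^2+|\log f_0^\e|)f_0^\e\in L^1$, and let $v_0^\e\in L^2$ be divergence free. A \emph{weak entropy solution} on $[0,T]$ is a distributional solution of \eqref{main} with these data such that
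\[
f^\e\ge0,\qquad (1+|x|+|\xi|^2+|\log f^\e|)f^\e\in L^\infty L^1,\qquad v^\e\in L^\infty L^2\cap L^2H^1,
\]
and, for a.e. $t$,
\begin{equation}\label{free}
\mathscr F(t)+\int_0^t\Big(\|\nabla v^\e\|_{L^2}^2+\iint\frac{|\nabla_\xi f^\e+(\xi-\e v^\e)f^\e|^2}{\e^2f^\e}\,dxd\xi\Big)ds\le\mathscr F(0),
\end{equation}
where $\mathscr F=\iint(\frac12|\xi|^2+\log f^\e)f^\e\,dxd\xi+\frac12\|v^\e\|_{L^2}^2$.
\end{definition}

On $\T^d$ we set $\omega=1$. On $\R^d$ we fix a locally Lipschitz weight $\omega$ with
\[
\inf\omega>0,\qquad \omega^{-1}\in L^2,\qquad |\nabla\omega|\le C\omega,
\]
for instance $(1+|x|)^k$ with $k>d/2$. For $s=0,1,2$, let $X^s$ be the space with norm
\[
\|\phi\|_s^2=\sum_{|\alpha|\le s}\int\omega^2|\pa_x^\alpha\phi|^2\dl .
\]
Note that $X^0\subset L^1(\lambda)\cap L^2(\lambda)$. Our entropy function is
\[
\Psi(z)=(1+z)\log(1+z)-z\quad(z\ge0),\qquad\Psi(z)=\tfrac12z^2\quad(z\le0),
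\]
so that $\Psi''(z)=1/(1+z_+)$.

Given reference data $(f_0,v_0)$, write $f_0=h_0M$, $f_0^\e=h_0^\e M$, $\rho_0=\av{h_0}$ and $m_0=\av{\xi h_0}$. The initial error $\delta_\e$ and the initial layer $\ell^\e$ are defined by
\[
\delta_\e^2=\int\omega^{-2}\,\Psi\big(\omega^2(h_0^\e-h_0)\big)\dl+\|v_0^\e-v_0\|_{L^2}^2,\qquad \ell^\e(t)=e^{-tN/\e^2}(h_0-\rho_0).
\]
For $v_0\in H^1$, let $(\rho,v)$ be the strong solution of \eqref{lim} with data $(\rho_0,v_0)$, and let $T_*$ be its lifespan, which is infinite if $d=2$. Let $(\tilde\rho,\tilde v)$ be the solution with data \eqref{slip}.

\begin{theorem}\label{thm1}
Let $f_0=h_0M$ be a probability density with $h_0\in X^1$, let $v_0\in H^1$ be divergence free, and let $T<T_*$. There are $\e_0\in(0,1]$ and $C>0$ such that, for $\e\le\e_0$, every weak entropy solution on $[0,T]$ with $\delta_\e\le1$ satisfies
\begin{align}
\|f^\e-(\rho+\ell^\e)M\|_{L^\infty L^1}+\en{v^\e-v}&\le C(\e+\delta_\e),\label{r1}\\
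\en{v^\e-\tilde v+\e e^{-t/\e^2}\PP m_0}&\le C(\e^2+\delta_\e).\label{r2}
\end{align}
If $h_0\in X^2$, then also, for every $Q\subset\Omega$ of measure at most one,
\begin{align}
\|\rho^\e-\tilde\rho-\e e^{-t/\e^2}\dv m_0\|_{L^\infty L^1}&\le C(\e^2+\delta_\e),\label{r3}\\
\big\|\e^{-1}(m^\e-e^{-t/\e^2}m_0)-(\tilde\rho\tilde v-\nabla\tilde\rho)\big\|_{L^1((0,T)\times Q)}&\le C(\e^2+\delta_\e+\e^{-1}\delta_\e^2).\label{r4}
\end{align}
The constants depend only on $T$, $\omega$, $v_0$ and a bound for $\|h_0\|_1$, respectively $\|h_0\|_2$.

If $\Omega=\T^d$, $T_*=\infty$ and $\int v_0\,dx=\int m_0\,dx=0$, then \eqref{r1}--\eqref{r3} hold with $\e_0$ and $C$ independent of $T$.
\end{theorem}

\begin{remark}
If $m_0=0$, then $(\tilde\rho,\tilde v)=(\rho,v)$. In particular, for $f_0^\e=\rho_0M$ with $\rho_0\in X^2$ and $v_0^\e=v_0\in H^1$,
\[
\|f^\e-\rho M\|_{L^\infty L^1}\le C\e,\qquad \|\rho^\e-\rho\|_{L^\infty L^1}+\|v^\e-v\|_{L^\infty L^2\cap L^2H^1}\le C\e^2 .
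\]
Appendix \ref{app:opt} shows that the rates in \eqref{r1}--\eqref{r4} are attained. It also shows that the numbers of derivatives of $h_0$ used in \eqref{r1} and \eqref{r3} cannot be lowered.
\end{remark}

\begin{remark}
Under the hypotheses of \cite[Theorem 1.1]{CJ} one may take $h_0=\rho_0$ and, in the whole space, $\omega=\rho_0^{-1/2}$. Then $h_0\in X^2$, and $\delta_\e^2$ is bounded by a multiple of their initial relative entropy plus $\|v_0^\e-v_0\|_{L^2}^2$. Thus, for $v_0\in H^1$, estimate \eqref{r1} contains their strong estimates for $f^\e$, $\rho^\e$ and $v^\e$. Two parts of their theorem are not contained in ours. Their first-order flux estimate is global on $\R^2$. Their negative-norm estimates need less preparation of the data than $\delta_\e=O(\e^2)$.
\end{remark}

The second theorem needs neither regularity nor preparation of the data, and it remains valid beyond $T_*$. By a Leray solution we mean a weak solution $v\in L^\infty L^2\cap L^2H^1$ of the Navier--Stokes equations with $\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v\|_{L^2}^2\,ds\le\|v_0\|_{L^2}^2$ for a.e. $t$.

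\begin{theorem}\label{thm2}
Let $T>0$, and let $(f^\e,v^\e)$ be weak entropy solutions on $[0,T]$. Assume that $f_0^\e\to f_0$ in $L^1$ and $v_0^\e\to v_0$ in $L^2$ as $\e\to0$, and that
\begin{equation}\label{ui}
\lim_{R\to\infty}\sup_\e\int_{\{h_0^\e>R\}}h_0^\e\log h_0^\e\dl=0 .
\end{equation}
Then there are a subsequence and a Leray solution $v$ with datum $v_0$ such that, with $\rho=\cS_v\rho_0$,
\[
v^\e\to v\ \text{ in }L^2(0,T;L^2_{\rm loc}(\Omega)),\qquad f^\e\to\rho M\ \text{ in }L^q(0,T;L^1(\Omega\times\R^d))\ \text{ for all }q<\infty,
\]
and $F^\e\to-\nabla\rho$ in the sense of distributions.
\end{theorem}

Condition \eqref{ui} is automatic when $f_0^\e$ does not depend on $\e$. The whole family converges whenever the Leray solution is unique. We obtain no rate beyond $T_*$, and no bound uniform in time on $\R^d$.

\subsection{Organization of the paper}
Section \ref{sec:pre} treats the linear kinetic equation and proves a chain rule for weak entropy solutions. Section \ref{sec:ent} derives the shifted relative entropy inequality. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:p1} and \ref{sec:p2}. Appendix \ref{app:opt} proves optimality, and Appendix \ref{app:ad} concerns the limiting advection--diffusion equation.

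\section{Preliminaries}\label{sec:pre}

Put $D=\pa_t+\e^{-1}\xi\cdot\nabla_x$. Let $\nabla^*=\xi-\nabla_\xi$ be the adjoint of $\nabla_\xi$ in $L^2(\gamma)$, so that $N=\nabla^*\cdot\nabla_\xi$. We recall that $\av{\xi\phi}=\av{\nabla_\xi\phi}$ and that
\begin{equation}\label{gauss}
\av{\phi^2}\le\av{|\nabla_\xi\phi|^2},\qquad\av{|\xi|^2\phi^2}\le C\av{|\nabla_\xi\phi|^2}\qquad\text{if }\av\phi=0 .
\end{equation}
Since $d\le3$ and $\omega$ is comparable to a constant on each unit cube, the Sobolev inequalities give $\|\omega\phi\|_{L^6_xL^2_\gamma}\le C\|\phi\|_1$ and $\|\omega\phi\|_{L^\infty_xL^2_\gamma}\le C\|\phi\|_2$. Hence, for $u=u(x)$,
\begin{equation}\label{prod}
\|u\phi\|_s\le C\|u\|_{H^2}\|\phi\|_s\quad(s=0,1,2),\qquad\|u\phi\|_{s-1}\le C\|u\|_{H^1}\|\phi\|_s\quad(s=1,2).
\end{equation}
We also use the elementary inequalities
\begin{equation}\label{psi}
\frac{z^2}{1+z_+}\le2\Psi(z),\qquad\Psi(y+z)\le2\Psi(y)+z^2,\qquad|yz|\le\Psi(z)+e^{|y|},
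\end{equation}
and $\Psi(z)\le z\log(1+z)$ for $z\ge0$.

\subsection{Uniform estimates for the linear kinetic equation}
Let $\cU$ be the space of divergence-free fields in $L^\infty H^1\cap L^2H^2$ with time derivative in $L^2L^2$. For $u\in\cU$, $\e\le1$ and any $h_0\in X^1$, consider
\begin{equation}\label{lin}
Dg=-\e^{-1}\nabla^*\cdot J_g,\qquad J_g=\e^{-1}\nabla_\xi g-ug,\qquad g(0)=h_0 .
\end{equation}
This is the kinetic equation in \eqref{main} for $gM$, with $u$ in place of $v^\e$. The moments $n=\av g$, $m=\av{\xi g}$ and $\Pi=\av{(\xi\otimes\xi-I)g}$ satisfy
\begin{equation}\label{mom}
\pa_tn+\e^{-1}\dv m=0,\qquad\e\pa_tm+\nabla n+\dv\Pi=-\av{J_g}=nu-\e^{-1}m .
\end{equation}
In this subsection the constants depend only on $T$, $\omega$ and a bound for $\|u\|_\cU$.

\begin{lemma}\label{lem:lin}
Equation \eqref{lin} has a unique solution with $g\in L^\infty X^1$ and $\nabla_\xi g\in L^2X^1$. With $\Pi'=\Pi-e^{-2t/\e^2}\Pi(0)$, it satisfies
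\begin{align}
\|g\|_{L^\infty X^s}+\e^{-1}\|(\nabla_\xi g,\,g-n,\,m)\|_{L^2X^s}&\le C\|h_0\|_s&&(s=0,1,2),\label{l1}\\
\e^{-1}\|g-n-\ell^\e\|_{L^\infty X^{s-1}}+\e^{-2}\|\Pi'\|_{L^2X^{s-1}}&\le C\|h_0\|_s&&(s=1,2).\label{l2}
\end{align}
\end{lemma}

\begin{proof}
For $y=\pa_x^\alpha g$, integration by parts in $x$ and then in $\xi$ gives
\[
\frac12\frac d{dt}\|y\|_0^2+\frac1{\e^2}\|\nabla_\xi y\|_0^2=\frac1\e\int\omega^2\big(\pa_x^\alpha(ug)+2y\nabla\log\omega\big)\cdot\nabla_\xi y\dl .
\]
By \eqref{prod},
\begin{equation}\label{gr}
\frac d{dt}\|g\|_s^2+\frac1{\e^2}\|\nabla_\xi g\|_s^2\le C\big(\|u\|_{H^2}^2+\|\nabla\log\omega\|_{L^\infty}^2\big)\|g\|_s^2 .
\end{equation}
Gr\"onwall's lemma and \eqref{gauss} yield \eqref{l1}. The computation applies to the symmetric hyperbolic systems obtained by projecting \eqref{lin} onto Hermite polynomials of bounded degree, and a weak limit gives a solution satisfying \eqref{l1}. In the stated class $\xi\cdot\nabla g\in L^2X^0$, so the case $s=0$ applies to every solution and gives uniqueness.

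The function $q=g-n-\ell^\e$ satisfies $\av q=0$, $q(0)=0$ and
\[
\pa_tq+\e^{-2}Nq=\e^{-1}\big(\nabla^*\cdot(ug)-\xi\cdot\nabla g+\dv m\big).
\]
Take the scalar product with $q$ in $X^{s-1}$. The last term drops out. By \eqref{gauss} and \eqref{prod}, the other two contribute at most $C\e^{-1}\|g\|_s\|\nabla_\xi q\|_{s-1}$. Thus $\frac d{dt}\|q\|_{s-1}^2+\e^{-2}\|q\|_{s-1}^2\le C\|h_0\|_s^2$, which is the first bound in \eqref{l2}.

Finally, $\Pi'(0)=0$, and since odd Gaussian moments vanish,
\[
\e^2\pa_t\Pi'+2\Pi'=\e\Big(u\otimes m+m\otimes u-\av{(\xi\otimes\xi-I)\,\xi\cdot\nabla(g-n)}\Big).
\]
By \eqref{prod} and \eqref{l1}, the right-hand side has norm at most $C\e^2\|h_0\|_s$ in $L^2X^{s-1}$. Young's convolution inequality gives the same bound for $\Pi'$.
\end{proof}

The proof of the next lemma uses the variable $n-\e\dv m$, a linearization of the familiar change of position $x\mapsto x+\e\xi$; see for instance \cite{CT}.

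\begin{lemma}\label{lem:den}
We have
\begin{equation}\label{d1}
\|n-\cS_u\rho_0\|_{L^\infty X^0}\le C\e\|h_0\|_1 .
\end{equation}
If $h_0\in X^2$ and $\varrho=\cS_u(\rho_0-\e\dv m_0)$, then
\begin{align}
\|n-\varrho-\e e^{-t/\e^2}\dv m_0\|_{L^\infty X^0}&\le C\e^2\|h_0\|_2,\label{d2}\\
\|\e^{-1}(m-e^{-t/\e^2}m_0)-(\varrho u-\nabla\varrho)\|_{L^1X^0}&\le C\e^2\|h_0\|_2 .\label{d3}
\end{align}
\end{lemma}

\begin{proof}
For $\pa_tb+\dv(bu)-\Delta b=\dv G+H$, the weighted energy estimate has the same Gr\"onwall coefficient as \eqref{gr}. It gives
\begin{equation}\label{par}
\|b\|_{L^\infty X^0}+\|\nabla b\|_{L^2X^0}\le C\big(\|b(0)\|_0+\|G\|_{L^2X^0}+\|H\|_{L^1X^0}\big).
\end{equation}
Let $h_0\in X^2$, $y=\e\dv m$ and $b=n-y-\varrho$. By \eqref{mom}, $b$ solves this equation with $b(0)=0$ and
\[
G=\nabla y-uy+\dv\Pi',\qquad H=e^{-2t/\e^2}\dv\dv\Pi(0).
\]
By Lemma \ref{lem:lin}, $\|y\|_{L^2X^1}$ and the right-hand side of \eqref{par} are at most $C\e^2\|h_0\|_2$. The same bound holds in $L^\infty X^0$ for $y-\e e^{-t/\e^2}\dv m_0=\e\dv\av{\xi q}$. This proves \eqref{d2}, and also $\|n-\varrho\|_{L^2X^1}\le C\e^2\|h_0\|_2$.

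Next put $j=nu-\nabla n$ and $A=\e^{-1}(m-e^{-t/\e^2}m_0)-j$. Then
\[
\e^2\pa_tA+A=-\dv\Pi-\e^2\pa_tj,\qquad A(0)=-j(0).
\]
Since $\pa_tn=-\e^{-1}\dv m$ is bounded in $L^2X^1$, we have $\|\pa_tj\|_{L^2X^0}\le C\|h_0\|_2$. Also $\|\dv\Pi\|_{L^1X^0}\le C\e^2\|h_0\|_2$ by \eqref{l2}. Hence $\|A\|_{L^1X^0}\le C\e^2\|h_0\|_2$, and \eqref{d3} follows from the bound on $n-\varrho$.

For \eqref{d1}, mollify in $x$ at scale $\e$ to write $h_0=h_0'+h_0''$ with
\[
\e\|h_0'\|_2+\|h_0'\|_1+\e^{-1}\|h_0''\|_0\le C\|h_0\|_1 .
\]
The difference $n-\cS_u\rho_0$ is linear in $h_0$. By \eqref{d2} and \eqref{par}, the datum $h_0'$ contributes at most $C\e^2\|h_0'\|_2+C\e\|h_0'\|_1$. By \eqref{l1} and \eqref{par}, the datum $h_0''$ contributes at most $C\|h_0''\|_0$.
\end{proof}

\subsection{Chain rule for weak entropy solutions}
Fix $\e$ and a weak entropy solution, and put $h=f^\e/M$. Then
\[
Dh=-\e^{-1}\nabla^*\cdot J,\qquad J=\e^{-1}\nabla_\xi h-v^\e h,\qquad F^\e=\av J .
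\]
The kinetic dissipation in \eqref{free} is $\int|J|^2/h\dl$. Since $\rho^\e v^\e=\e^{-1}m^\e-\av J$, the Cauchy--Schwarz inequality gives $\rho^\e|v^\e|^2\le2\e^{-2}\av{|\xi|^2h}+2\av{|J|^2/h}$. Therefore
\begin{equation}\label{int}
|J|^2/h,\quad h|v^\e|^2,\quad|\nabla_\xi h|^2/h\quad\text{belong to }L^1(dt\,d\lambda).
\end{equation}
We use \eqref{int} only to justify computations at fixed $\e$.

Let $g$ be a solution given by Lemma \ref{lem:lin}, possibly zero, and set
\[
r=h-g,\qquad a=\e^{-1}\nabla_\xi r,\qquad B=v^\e h-ug,\qquad K=J-J_g=a-B .
\]
The following lemma shows in particular that $h$ is renormalized in the sense of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{lem:chain}
Let $\Theta\in C^2(\R)$ with $\Theta(0)=0$ and $\Theta''$ compactly supported. The following hold for a.e. $t$.

{\rm(i)} If $\varphi\in C_c^1([0,T]\times\Omega\times\R^d)$, or $\varphi\in C_c^1([0,T]\times\Omega)$, or $\varphi=1$, then
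\begin{equation}\label{ren}
\Big[\int\varphi\,\Theta(h)\dl\Big]_0^t=\itl\Big(\Theta(h)D\varphi-\frac1\e\Theta'(h)J\cdot\nabla_\xi\varphi-\varphi\,\Theta''(h)J\cdot(J+hv^\e)\Big)\dl\,ds .
\end{equation}

{\rm(ii)} Let $\Theta$ be convex, $\mu\in\{1,\omega^{-2}\}$ and $\beta(x,z)=\mu(x)\Theta(z/\mu(x))$. Then
\begin{equation}\label{cvx}
\Big[\int\beta(x,r)\dl\Big]_0^t\le-\itl\beta_{zz}(x,r)\,a\cdot(K+r\nabla\log\mu)\dl\,ds .
\end{equation}

{\rm(iii)} Part {\rm(i)} with $\varphi=1$ and part {\rm(ii)} with $\mu=1$ also hold for $\Theta(z)=\Psi_\kappa(z):=\kappa\Psi(z/\kappa)$, $\kappa>0$.
\end{lemma}

\begin{proof}
Let $\vartheta_\sigma\ge0$ be a compactly supported mollifier on $\R^{2d}$. In this proof we write
\[
y^\sigma(t,x,\xi)=\iint y(t,x-x'-t\xi'/\e,\xi-\xi')\,\vartheta_\sigma(x',\xi')\,dx'd\xi' .
\]
For each $t$ this is convolution with an approximate identity, and it commutes with $D$ and $\nabla_\xi$. The function $\hat r=h^\sigma-g^\tau$ is smooth in $(x,\xi)$ and absolutely continuous in $t$. Put $\hat a=\e^{-1}\nabla_\xi\hat r$ and $\hat K=J^\sigma-J_g^\tau$. For compactly supported $\varphi$, the classical chain rule gives
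\begin{equation}\label{moll}
\Big[\int\varphi\beta\dl\Big]_0^t=\itl\Big(\beta D\varphi+\frac\varphi\e\,\xi\cdot\beta_x-\frac{\beta_z}\e\hat K\cdot\nabla_\xi\varphi-\varphi\beta_{zz}\,\hat a\cdot\hat K+\frac\varphi\e\beta_z\,c_{\sigma,\tau}\Big)\dl\,ds .
\end{equation}
Here $\beta$ and its partial derivatives are evaluated at $(x,\hat r)$, and
\[
c_{\sigma,\tau}=\xi\cdot\hat K-(\xi\cdot J)^\sigma+(\xi\cdot J_g)^\tau\to0\quad\text{in }L^1_{\rm loc}.
\]
We let $\sigma\to0$ and then $\tau\to0$, along sequences giving convergence almost everywhere. Since $\beta_z$ and $\beta_x$ are bounded, only the term containing $\beta_{zz}$ needs attention.

For fixed $\tau$, the function $g^\tau$ is locally bounded, so $h^\sigma\le C_\tau$ wherever $\varphi\beta_{zz}\ne0$. By the Cauchy--Schwarz inequality,
\[
|J^\sigma|^2+|\nabla_\xi h^\sigma|^2\le h^\sigma\big((|J|^2+|\nabla_\xi h|^2)/h\big)^\sigma .
\]
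By \eqref{int}, the term in question is uniformly integrable, so it converges as $\sigma\to0$. Taking $g=0$ and $\mu=1$ proves \eqref{ren} for compactly supported $\varphi$.

Now let $\Theta$ be convex and $\varphi\ge0$. After the limit in $\sigma$ we have $\hat a-\hat K=v^\e h-(ug)^\tau$. On the support of $\varphi$,
\[
-\beta_{zz}\,\hat a\cdot\hat K\le\tfrac14\beta_{zz}|v^\e h-(ug)^\tau|^2\le C\big(|v^\e|^2+|v^\e g^\tau|^2+|(ug)^\tau|^2\big).
\]
The right-hand side converges in $L^1_{\rm loc}$, because $v^\e,u\in L^2L^4$ and $g\in L^\infty(0,T;L^4_xL^2_\gamma)$. Fatou's lemma gives \eqref{moll} for $r,a,K$, with ``$\le$'' and without its last term.

To remove the cutoff, take $\varphi=\chi(x/R^2)\chi(\xi/R)$ with a standard bump function $\chi$, omitting the first factor on the torus. Then $D\varphi$ and $\nabla_\xi\varphi$ tend to zero uniformly, while $r,K\in L^1(dt\,d\lambda)$ and $|\beta_x|\le C|\nabla\mu|\in L^1(\Omega)$. Moreover,
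\[
-\beta_{zz}\,a\cdot K\le\tfrac14\beta_{zz}|B|^2\le C(|v^\e|^2+|u|^2)(\mu+g^2/\mu),
\]
which is integrable by \eqref{prod}. Fatou's lemma therefore allows $\varphi=1$. Gaussian integration by parts gives
\[
\e^{-1}\av{\xi\cdot\beta_x}=\av{\beta_{xz}\cdot a}=-\av{\beta_{zz}\,r\,a}\cdot\nabla\log\mu,
\]
and \eqref{cvx} follows. In (i), the cutoffs are removed in the same way, using \eqref{int} and dominated convergence.

For (iii), define $\Theta_R$ by $\Theta_R''(z)=\Psi_\kappa''(z)\chi(z/R)$ and $\Theta_R(0)=\Theta_R'(0)=0$, so that $\Theta_R\uparrow\Psi_\kappa$. In (i) we use \eqref{int} again. In (ii) we write $-a\cdot K=\frac14|B|^2-|a-\frac12B|^2$ and apply monotone convergence to each part. The first has a finite limit, since $h^2/(1+r_+)\le2h+4g^2$.
\end{proof}

\begin{lemma}\label{lem:fluid}
Let $\mathfrak d(t)\ge0$ be the right-hand side of \eqref{free} minus its left-hand side. For a.e. $t$,
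\begin{equation}\label{fl}
\frac12\|v^\e(t)\|_{L^2}^2+\int_0^t\|\nabla v^\e\|_{L^2}^2\,ds+\mathfrak d(t)=\frac12\|v_0^\e\|_{L^2}^2+\itl J\cdot v^\e\dl\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The choice $\Theta(z)=z$ in \eqref{ren} shows that the mass is conserved. Now use \eqref{ren} with $\varphi=1$ and
\[
\Theta(h)=\Psi_\kappa(h)+(1+\log\kappa)h=h\log(\kappa+h)+\kappa\log(1+h/\kappa).
\]
For $\kappa\le1$ this is dominated by $Ch(1+|\log h|)$. Letting $\kappa\to0$ and using \eqref{int}, we obtain
\[
\Big[\int h\log h\dl\Big]_0^t=-\itl\Big(\frac{|J|^2}h+J\cdot v^\e\Big)\dl\,ds .
\]
The kinetic part of $\mathscr F$ differs from $\int h\log h\dl$ by a constant, so \eqref{fl} follows.
\end{proof}

\section{Shifted relative entropy inequality}\label{sec:ent}

We keep the notation $u,g,r,a,K$ of Section \ref{sec:pre}.

\begin{proposition}\label{prop:key}
Let $V\in\cU$ satisfy
\begin{equation}\label{res}
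\PP\big(\pa_tV+V\cdot\nabla V-\Delta V-\av{J_g}\big)=\dv\cR_1+\cR_2,\qquad\cR_1\in L^2L^2,\quad\cR_2\in L^1L^2 .
\end{equation}
Set $w=v^\e-V$, $\zeta=V-u$, $p=1+r_+$ and
\[
E=\int\Psi(r)\dl+\frac12\|w\|_{L^2}^2,\qquad W=\int\big(1-\min\{h,g\}\big)^2|w|^2\dl .
\]
Then $E\in L^\infty(0,T)$ and, for a.e. $t$ and a numerical constant $C$,
\begin{equation}\label{key}
\begin{aligned}
&E(t)+\mathfrak d(t)+\frac12\int_0^t\Big(\|\nabla w\|_{L^2}^2+\int\frac{|K|^2}p\dl\Big)ds\\
&\quad\le E(0)+C\int_0^t\Big(\|V\|_{L^\infty}^2E+W+\|\zeta g\|_{L^2(\lambda)}^2+\|\cR_1\|_{L^2}^2+\|\cR_2\|_{L^2}E^{1/2}\Big)ds .
\end{aligned}
\end{equation}
\end{proposition}

Since $h\ge0$, we have $|\min\{h,g\}|\le|g|$. Thus $W$, which takes the place of \eqref{bad}, does not see the large values of $f^\e$.

\begin{proof}
The function $E$ is bounded because $\Psi(r)\le2\Psi(h)+g^2$. Since $F^\e\in L^2L^1$ and $\cU\subset L^2H^2\subset L^2L^\infty$, the field $V$ is, by density, an admissible test function in the fluid equation. We combine the resulting identity with \eqref{fl} and with \eqref{res} tested against $w$. This gives
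\begin{align*}
\frac12\|w(t)\|_{L^2}^2+\mathfrak d(t)+\int_0^t\|\nabla w\|_{L^2}^2\,ds&=\frac12\|w(0)\|_{L^2}^2+\itl K\cdot w\dl\,ds\\
&\quad+\int_0^t\!\!\int_\Omega\big((w\cdot\nabla w)\cdot V+\cR_1:\nabla w-\cR_2\cdot w\big)\,dxds .
\end{align*}
The last space integral is at most
\[
\tfrac12\|\nabla w\|_{L^2}^2+\|V\|_{L^\infty}^2\|w\|_{L^2}^2+\|\cR_1\|_{L^2}^2+\|\cR_2\|_{L^2}\|w\|_{L^2}.
\]
Add \eqref{cvx} with $\beta=\Psi$, for which $\beta_{zz}=1/p$. The two coupling terms sum to $-K\cdot(a-pw)/p$. By the definitions,
\begin{equation}\label{aK}
a=K+wh+Vr+\zeta g,\qquad h=p-1+\min\{h,g\}.
\end{equation}
Hence $a-pw=K-Y$ with $Y=(1-\min\{h,g\})w-Vr-\zeta g$. Completing the square, as is done for the usual relative entropy in \cite{CJ}, we get
\[
-\frac{K\cdot(a-pw)}p\le-\frac{|K|^2}{2p}+\frac{|Y|^2}{2p}.
\]
Finally, $p\ge1$ and \eqref{psi} give
\[
\frac{|Y|^2}p\le3(1-\min\{h,g\})^2|w|^2+6|V|^2\Psi(r)+3|\zeta g|^2 .\qedhere
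\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:p1}

Put $\eta=\e^2+\delta_\e\le2$. We use the classical stability of strong Navier--Stokes solutions (see, e.g., \cite{RRS}): for $T<T_*$, the solution map is defined and Lipschitz from an $H^1$-neighborhood of $v_0$ into $\cU$. Thus, for small $\e$, the field $u:=\tilde v$ exists on $[0,T]$ and satisfies
\begin{equation}\label{uv}
\|u\|_\cU\le C,\qquad\|u-v\|_{L^\infty L^2\cap L^2H^1}\le C\e .
\end{equation}
Let $g$ solve \eqref{lin} with this $u$. Then $\varrho=\tilde\rho$ in Lemma \ref{lem:den}.

\subsection{Construction of the reference velocity}
Let $\Lambda=(1-\e^2\Delta)^{-1}$, so that $\Lambda-1=\e^2\Delta\Lambda$. Its symbol gives
\begin{equation}\label{Lam}
\|\e\Lambda\phi\|_{H^2}\le C\|\phi\|_{H^1},\qquad\|(1-\Lambda)\phi\|_{L^2}\le\e\|\phi\|_{H^1}.
\end{equation}
We choose
\[
V=u+\zeta,\qquad\zeta=-\e\Lambda\PP m .
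\]
By \eqref{mom}, $\pa_t\zeta=\Lambda\PP(\av{J_g}+\dv\Pi)$. From \eqref{prod}, \eqref{l1} and \eqref{Lam} we obtain
\begin{equation}\label{z1}
\|\av{J_g}\|_{L^2H^1}+\|V\|_\cU\le C,\qquad\|\zeta\|_{L^2H^1}\le C\e^2 .
\end{equation}
With $q=g-n-\ell^\e$, we have
\[
\zeta+\e e^{-t/\e^2}\PP m_0=-\e\Lambda\PP\av{\xi q}+\e e^{-t/\e^2}(1-\Lambda)\PP m_0 .
\]
The right-hand side is $O(\e^2)$ in $L^\infty L^2$ by \eqref{l2} and \eqref{Lam}. Each term on the left is $O(\e^2)$ in $L^2H^1$. Also $V(0)-v_0=\e(1-\Lambda)\PP m_0$. Therefore
\begin{equation}\label{z2}
\en{\zeta+\e e^{-t/\e^2}\PP m_0}+\|V(0)-v_0\|_{L^2}\le C\e^2 .
\end{equation}
Since $u$ solves the Navier--Stokes equations, the left-hand side of \eqref{res} equals
\[
-\Delta\zeta+\PP\dv(\zeta\otimes V+u\otimes\zeta)+\e^2\Delta\Lambda\PP\av{J_g}+\Lambda\PP\dv\Pi'+e^{-2t/\e^2}\Lambda\PP\dv\Pi(0).
\]
We take the last term as $\cR_2$. The other four are divergences. By \eqref{z1} and \eqref{l2},
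\begin{equation}\label{z3}
\|\cR_1\|_{L^2L^2}+\|\cR_2\|_{L^1L^2}\le C\e^2 .
\end{equation}
Only $h_0\in X^1$ has been used.

\subsection{Closing the entropy estimate}
Let $\mu=\omega^{-2}$, which is bounded and integrable. The second derivative of $z\mapsto\mu\Psi(z/\mu)$ is $1/(\mu+z_+)\ge c\Psi''(z)$. With \eqref{z2}, this gives $E(0)\le C\eta^2$.

The function $g$ is bounded in $L^\infty(0,T;L^4_xL^2_\gamma)$. Thus $\|\zeta g\|_{L^2(\lambda)}\le C\|\zeta\|_{H^1}$ and, by the Gagliardo--Nirenberg inequality, for every $\theta>0$,
\begin{equation}\label{W}
W\le2\|w\|_{L^2}^2+C\|w\|_{L^4}^2\le\theta\|\nabla w\|_{L^2}^2+C_\theta E .
\end{equation}
Insert these bounds into \eqref{key} and use $2E^{1/2}\le\eta+E/\eta$. By \eqref{z1} and \eqref{z3}, the coefficient $1+\|V\|_{L^\infty}^2+\eta^{-1}\|\cR_2\|_{L^2}$ is bounded in $L^1(0,T)$. Gr\"onwall's lemma yields
\begin{equation}\label{close}
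E(t)+\mathfrak d(t)+\int_0^t\Big(\|\nabla w\|_{L^2}^2+\int\frac{|K|^2}p\dl\Big)ds\le C\eta^2\quad\text{for a.e. }t .
\end{equation}
Since $v^\e-\tilde v=w+\zeta$, estimate \eqref{r2} follows from \eqref{close} and \eqref{z2}. With \eqref{uv}, it gives the velocity estimate in \eqref{r1}.

\subsection{Stability in $L^1$}
We claim that
\begin{equation}\label{L1}
\|r\|_{L^\infty(0,T;L^1(\lambda))}\le C\eta .
\end{equation}
On the torus, this follows from $\|r\|_{L^1(\lambda)}^2\le2E\int p\dl$.

On $\R^d$, apply \eqref{cvx} with $\mu=\omega^{-2}$, $\Theta''(z)=(1-|z|)_+$ and $\Theta(0)=\Theta'(0)=0$. Then $\Theta\le\Psi$ and
\[
\beta\ge c\min\{z^2/\mu,|z|\},\qquad\beta_{zz}\le\omega^2,\qquad z^2\beta_{zz}\le\min\{\mu,3\beta\}.
\]
By \eqref{aK}, $K+r\nabla\log\mu=a-Z$ with $Z=(w+\zeta)g+wr+(V-\nabla\log\mu)r$. Hence
\[
-\beta_{zz}\,a\cdot(a-Z)\le\tfrac14\beta_{zz}|Z|^2\le C\big(\omega^2g^2|w+\zeta|^2+|w|^2+(1+|V|^2)\beta\big).
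\]
By \eqref{prod}, \eqref{z1} and \eqref{close}, the first two terms have space-time integral at most $C\eta^2$. Initially $\int\beta\dl\le\delta_\e^2$, so Gr\"onwall's lemma gives $\int\beta(x,r)\dl\le C\eta^2$. Splitting according to $|r|\le\mu$ and $|r|>\mu$, we find $\|r\|_{L^1(\lambda)}\le C\|\mu\|_{L^1}^{1/2}\eta+C\eta^2$. This proves \eqref{L1}.

Since $\rho^\e-n=\av r$, estimate \eqref{r3} follows from \eqref{L1} and \eqref{d2}. For \eqref{r1}, write
\[
h-\rho-\ell^\e=r+(g-n-\ell^\e)+(n-\cS_u\rho_0)+(\cS_u\rho_0-\rho).
\]
The first three terms are bounded by \eqref{L1}, \eqref{l2} and \eqref{d1}. The energy estimate in $X^1$, with \eqref{prod}, bounds $\rho$ in $L^\infty X^1$. The last term is then $O(\e)$ in $L^\infty X^0$, by \eqref{uv} and by \eqref{par} with $G=(v-u)\rho$. This completes the proof of \eqref{r1}.

\subsection{Convergence of the particle flux}
We have $\e^{-1}(m^\e-m)=\e^{-1}\av{\xi r}=\av a$. Where $\e|w|\le1$, we use \eqref{aK} and $h\le1+|g|+4\Psi(r)$ to get
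\[
|\av a|\le\av{|K|+|V||r|+|\zeta||g|+|w|(1+|g|)}+4\e^{-1}\av{\Psi(r)}.
\]
Where $\e|w|>1$, the last inequality in \eqref{psi} gives
\[
|\av a|\le\e^{-1}\av{\Psi(r)+e^{|\xi|}}\le\e^{-1}\av{\Psi(r)}+C|w| .
\]
Integrate over $(0,T)\times Q$. Since $\int_Q\av p\,dx\le C$, estimates \eqref{z1}, \eqref{close} and \eqref{L1} imply
\[
\|\av a\|_{L^1((0,T)\times Q)}\le C(\eta+\e^{-1}\eta^2).
\]
Together with \eqref{d3}, this proves \eqref{r4}.

\subsection{Uniform-in-time stability on the torus}
Assume that $\Omega=\T^d$, $T_*=\infty$ and $\int v_0\,dx=\int m_0\,dx=0$. All constants in this subsection are independent of $T$.

\medskip\noindent\textbf{Step 1 (The reference solution).}
The energy identity makes $\|v(t)\|_{H^1}$ arbitrarily small at some finite time. Stability up to that time and the small-data theory afterwards bound $u$ in $\cU$ on $(0,\infty)$. The energy estimate for $u-v$, which has zero mean, then gives \eqref{uv} on $(0,\infty)$.

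As $\omega=1$, the coefficient in \eqref{gr} is integrable on $(0,\infty)$. So Lemma \ref{lem:lin}, estimates \eqref{d1}, \eqref{d2}, \eqref{par} and \eqref{z1}--\eqref{z3}, and the bound on $\rho$ in $L^\infty X^1$ all hold on $(0,\infty)$.

Test the second equation in \eqref{mom} against $\nabla\phi$, where $\Delta\phi=n-1$. Using $\e\pa_t\Delta\phi=-\dv m$, we find
\[
\|n-1\|_{L^2}^2\le\frac d{dt}\int_\Omega\e m\cdot\nabla\phi\,dx+\|m\|_{L^2}^2+C\big(\|\Pi\|_{L^2}+\|\av{J_g}\|_{L^2}\big)\|n-1\|_{L^2}.
\]
With \eqref{l1} and \eqref{z1}, this shows that
\begin{equation}\label{k}
k(t):=\|g(t)-1\|_{L^2(\lambda)}^2+\|V(t)\|_{L^\infty}^2\quad\text{satisfies}\quad\int_0^\infty k\,dt\le C .
\end{equation}

\medskip\noindent\textbf{Step 2 (Times up to order $\eta^{-2}$).}
We improve \eqref{W} by writing $1-\min\{h,g\}=(1-g)+r_-$, where $r_-=\max\{-r,0\}\le|g|$. Each $\phi\in\{1-g,r_-\}$ is bounded in $L^6_xL^2_\gamma$, so $\|\phi\|_{L^4_xL^2_\gamma}\le C\|\phi\|_{L^2(\lambda)}^{1/4}$. Separating the mean of $w$, we obtain
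\[
\int\phi^2|w|^2\dl\le2\|\phi\|_{L^2(\lambda)}^2\|w\|_{L^2}^2+C\|\phi\|_{L^2(\lambda)}^{1/2}\|w\|_{L^2}^{1/2}\|\nabla w\|_{L^2}^{3/2}.
\]
Since $\|r_-\|_{L^2(\lambda)}^2\le2E$, it follows that
\[
W\le\theta\|\nabla w\|_{L^2}^2+C_\theta(k+E)E .
\]
Hence \eqref{close} holds with a fixed constant $C_1$ as long as $\int_0^tE\,ds\le1$. By continuity of this integral, it holds up to the time $\min\{T,T_1\}$, where $T_1=(C_1\eta^2)^{-1}$. Estimates \eqref{r1}--\eqref{r3} follow on that interval as before.

\medskip\noindent\textbf{Step 3 (Later times).}
Suppose that $T>T_1$, and let
\[
\mathscr H=\int(h\log h-h+1)\dl+\frac12\|v^\e\|_{L^2}^2,
\]
which differs from $\mathscr F$ by a constant. We have $h\log h-h+1\le2\Psi(h-1)$, so $\mathscr H\le C(E+k)$ by \eqref{psi}. By \eqref{k} and Step 2, there is a set of times $t_1<T_1$, of positive measure, for which
\[
\mathscr H(t_1)+\mathfrak d(t_1)\le C\eta^2+C/T_1\le C\eta^2 .
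\]
By the definition of $\mathfrak d$, the sum $\mathscr H+\mathfrak d$ decreases exactly by the dissipation in \eqref{free}. Thus, for a.e. $t>t_1$,
\[
\mathscr H(t)+\int_{t_1}^t\|\nabla v^\e\|_{L^2}^2\,ds\le C\eta^2 .
\]
By the Csisz\'ar--Kullback--Pinsker inequality, $\|f^\e-M\|_{L^\infty L^1}+\en{v^\e}\le C\eta$ on $(T_1,T)$. On that interval, the energy identities and the Poincar\'e inequality bound $\rho-1$, $\tilde\rho-1$, $v$, $\tilde v$ and the layer terms by $Ce^{-T_1}\le C\eta$ in the norms of \eqref{r1}--\eqref{r3}. This completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:p2}

In three dimensions, the entropy bounds give no uniform control of $\rho^\e v^\e$ in $L^1$. We therefore pass to the limit in renormalized form, as was done for Poisson couplings in \cite{EM,MT}. Compactness will come from the div--curl lemma, as in \cite{GP}. We keep writing $h,J$ for $h^\e,J^\e$, and we pass to subsequences without relabeling.

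\subsection{Uniform bound estimates}
Add \eqref{fl} to \eqref{ren} with $\Theta=\Psi_\kappa$ and $\varphi=1$. This gives
\begin{equation}\label{kap}
\begin{aligned}
&\int\Psi_\kappa(h(t))\dl+\frac12\|v^\e(t)\|_{L^2}^2+\int_0^t\Big(\|\nabla v^\e\|_{L^2}^2+\int\frac{|J|^2}{\kappa+h}\dl\Big)ds\\
&\quad\le\int h_0^\e\log\Big(1+\frac{h_0^\e}\kappa\Big)\dl+\frac12\|v_0^\e\|_{L^2}^2+I_\kappa^\e(t),\qquad I_\kappa^\e(t):=\itl\frac{\kappa\,J\cdot v^\e}{\kappa+h}\dl\,ds .
\end{aligned}
\end{equation}
The integrand of $I_\kappa^\e$ is at most $\frac12|J|^2/(\kappa+h)+\frac\kappa2|v^\e|^2$. We use \eqref{ui} and Gr\"onwall's lemma with $\kappa=1$, and then take any $\kappa\in(0,1]$. This yields
\begin{equation}\label{ub}
\|\Psi(h)\|_{L^\infty L^1(\lambda)}+\en{v^\e}\le C,\qquad\int_0^T\!\!\int\frac{|J|^2}{\kappa+h}\dl\,dt\le C\log\frac e\kappa .
\end{equation}
Consequently, for $R\ge e^2$,
\begin{equation}\label{tail}
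\|h\mathbf 1_{h>R}\|_{L^\infty L^1(\lambda)}+\|J\mathbf 1_{h>R}\|_{L^2L^1(\lambda)}^2\le\frac C{\log R},\qquad\|J\mathbf 1_{h\le R}\|_{L^2L^2(\lambda)}\le C_R .
\end{equation}
In particular, $F^\e$ is bounded in $L^2(0,T;L^1+L^2)$, so $\pa_tv^\e$ is bounded in $L^2H^{-3}$. By the Aubin--Lions lemma, $v^\e\to v$ in $L^2(0,T;L^2_{\rm loc})$ and weakly in $L^2H^1$. By interpolation, $v^\e$ is also bounded in $L^{10/3}((0,T)\times\Omega)$.

\subsection{Strong compactness of the distribution}
Let $\mathcal B$ be the class of $\beta\in C^\infty(\R)$ with $\beta(0)=0$ and $\beta'$ compactly supported. Fix $\beta\in\mathcal B$ and put $b^\e=\av{\beta(h)}$, which is bounded in $L^\infty(0,T;L^1\cap L^\infty)$. Since $\nabla_\xi\beta(h)=\e\beta'(h)(J+hv^\e)$, estimates \eqref{gauss} and \eqref{tail} give
\begin{equation}\label{loc}
\|\beta(h)-b^\e\|_{L^2L^2(\lambda)}\le C_\beta\,\e .
\end{equation}
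Identity \eqref{ren} with $\varphi=\varphi(t,x)$ reads
\begin{equation}\label{mass}
\pa_tb^\e+\dv\av{\beta'(h)(J+hv^\e)}=-\av{\beta''(h)J\cdot(J+hv^\e)},\qquad b^\e(0)=\av{\beta(h_0^\e)}.
\end{equation}
The flux here is bounded in $L^2$, and the right-hand side is bounded in $L^1$.

Next use the test function $\e\varphi(t,x)\psi_i(\xi)$ in \eqref{ren}, with $\psi_i=\xi_i\chi(\sqrt\e\,\xi)$:
\[
\e\pa_t\av{\psi_i\beta(h)}+\dv\av{\xi\psi_i\beta(h)}+\av{\beta'(h)J\cdot\nabla_\xi\psi_i}=-\e\av{\psi_i\beta''(h)J\cdot(J+hv^\e)}.
\]
The right-hand side is $O(\sqrt\e)$ in $L^1$. Moreover, $\xi\psi_i\to\xi\xi_i$ and $\nabla_\xi\psi_i\to e_i$ in $L^2(\gamma)$. With \eqref{loc}, we obtain
\begin{equation}\label{grad}
\nabla b^\e+\av{\beta'(h)J}=\dv_{t,x}A_1^\e+A_2^\e,\qquad A_1^\e\to0\ \text{in }L^2,\quad A_2^\e\to0\ \text{in }L^1+L^2 .
\end{equation}

We recall the div--curl lemma \cite{Mur}. Let $U^\e\rightharpoonup U$ in $L^q_{\rm loc}$ and $Z^\e\rightharpoonup Z$ in $L^{q'}_{\rm loc}$, where $1<q<\infty$. If $\dv U^\e$ is precompact in $W^{-1,q}_{\rm loc}$ and $\operatorname{curl}Z^\e$ is precompact in $W^{-1,q'}_{\rm loc}$, then $U^\e\cdot Z^\e\to U\cdot Z$ in distributions.

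We apply it in the variables $(t,x)$, with $q=5/4$ and
\[
U^\e=\big(b^\e,\av{\beta'(h)(J+hv^\e)}\big),\qquad Z^\e=(b^\e,0).
\]
Since $d+1<5$, bounded sets of $L^1_{\rm loc}$ are precompact in $W^{-1,5/4}_{\rm loc}$. By \eqref{mass} and \eqref{grad}, both $\dv_{t,x}U^\e$ and $\nabla b^\e$ are precompact there. As $\nabla b^\e$ is bounded in $W^{-1,\infty}$, interpolation makes it precompact in $W^{-1,5}_{\rm loc}$. The nonzero entries of $\operatorname{curl}Z^\e$ are $\pm\pa_{x_i}b^\e$. So the weak limit of $(b^\e)^2$ is the square of the weak limit of $b^\e$, and $b^\e$ converges strongly in $L^2_{\rm loc}$.

Choose $\beta_k\in\mathcal B$, nondecreasing and concave on $[0,\infty)$, with $\beta_k(z)=z$ on $[0,k]$. Then $0\le h-\beta_k(h)\le h\mathbf 1_{h>k}$. A diagonal extraction, \eqref{loc} and \eqref{tail} give a function $\rho=\rho(t,x)\ge0$ such that
\begin{equation}\label{hl}
h\to\rho\ \text{ in }L^1_{\rm loc}([0,T]\times\Omega;L^1(\gamma)),\qquad\int_\Omega\rho(t)\,dx\le1\quad\text{for a.e. }t .
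\end{equation}

\subsection{Identification of the limit}
By \eqref{grad} and \eqref{hl}, for every $\beta\in\mathcal B$ we have $\beta(\rho)\in L^2H^1$ and
\begin{equation}\label{wk}
\av{\beta'(h)J}\rightharpoonup-\nabla\beta(\rho)\quad\text{weakly in }L^2((0,T)\times\Omega).
\end{equation}
By \eqref{tail}, $F^\e-\av{\beta_k'(h)J}$ tends to zero in $L^2L^1$ as $k\to\infty$, uniformly in $\e$. Hence $F^\e\to-\nabla\rho$ against all test fields in $C_c^\infty([0,T]\times\Omega)$. It follows that $v$ is a weak solution of the unforced Navier--Stokes equations with datum $v_0$.

Now take $\beta=\beta_k$ in \eqref{mass} and drop the nonnegative term $-\av{\beta_k''(h)|J|^2}$. The function $\Gamma(z)=z\beta_k'(z)-\beta_k(z)$ belongs to $\mathcal B$, and $\Gamma'(z)=z\beta_k''(z)$. We use \eqref{wk} for $\beta_k$ and $\Gamma$, together with the strong convergence of $v^\e$, to obtain
\[
\pa_t\beta_k(\rho)-\Delta\beta_k(\rho)+\dv\big(\rho\beta_k'(\rho)v\big)\ge v\cdot\nabla\Gamma(\rho)=\dv\big(\Gamma(\rho)v\big).
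\]
Thus $\beta_k(\rho)$ is a supersolution of $\pa_tb+\dv(bv)=\Delta b$ with datum $\av{\beta_k(h_0)}$. By Lemma \ref{lem:ad},
\[
\rho\ge\beta_k(\rho)\ge\cS_v\av{\beta_k(h_0)}.
\]
Letting $k\to\infty$ gives $\rho\ge\cS_v\rho_0$. The right-hand side has mass one, so $\rho=\cS_v\rho_0$ by \eqref{hl}. No mass is lost in the limit, and therefore $h\to\rho$ in $L^1(dt\,d\lambda)$. The bound in $L^\infty L^1(\lambda)$ gives the convergence of $f^\e$ for every $q<\infty$.

\subsection{The energy inequality}
Fix $\kappa\ge1$. We claim that $I_\kappa^\e(t)\to0$ for each $t$. Given $R>1$, choose $\beta\in\mathcal B$ such that $\beta'$ is supported in $[\frac1{2R},2R]$ and $0\le\beta'(z)\le\kappa/(\kappa+z)$ for $z\ge0$, with equality on the right for $z\in[\frac1R,R]$. We apply \eqref{ub} with parameter $1/R$ on $\{h<1/R\}$ and with parameter $1$ on $\{h>R\}$. This gives
\[
\Big\|\Big(\frac\kappa{\kappa+h}-\beta'(h)\Big)J\Big\|_{L^2L^2(\lambda)}^2\le\frac{C\log(eR)+C\kappa^2}R .
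\]
It therefore suffices to treat $\itl\beta'(h)J\cdot v^\e\dl\,ds$. By H\"older's inequality, the region $|x|>L$ contributes at most
\[
C_R\|v^\e\|_{L^{10/3}}\Big(\int_0^T\!\!\int_{|x|>L}h\dl\,dt\Big)^{1/5}.
\]
This tends to zero as $L\to\infty$, uniformly along the subsequence, because $h\to\rho$ in $L^1$. By \eqref{wk} and the local strong convergence of $v^\e$, the integral converges to $-\int_0^t\!\int_\Omega\nabla\beta(\rho)\cdot v\,dxds=0$. The claim follows.

Lower semicontinuity in \eqref{kap} now gives, for a.e. $t$,
\[
\frac12\|v(t)\|_{L^2}^2+\int_0^t\|\nabla v\|_{L^2}^2\,ds\le\frac12\|v_0\|_{L^2}^2+\sup_\e\int h_0^\e\log\Big(1+\frac{h_0^\e}\kappa\Big)\dl .
\]
By \eqref{ui}, the last term tends to zero as $\kappa\to\infty$. Hence $v$ is a Leray solution.\qed

\appendix

\section{Optimality of the convergence rates}\label{app:opt}

We give two smooth solutions of \eqref{main} on $\T^d$. In both, $f_0=\rho_0M$ and $\delta_\e=0$.

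\medskip\noindent\textbf{Rates for $f^\e$, $v^\e$ and the flux.}
Let $\rho_0=1$ and $v_0=e_1$, so that $(\rho,v)=(1,e_1)$. Substitution shows that
\[
f^\e=M(\xi-m^\e(t)),\qquad v^\e=e_1-\e m^\e(t),\qquad m^\e(t)=\frac\e{1+\e^2}\big(1-e^{-(1+\e^2)t/\e^2}\big)e_1
\]
solves \eqref{main}. For each $t>0$, as $\e\to0$,
\[
\|f^\e(t)-M\|_{L^1}\sim\sqrt{2/\pi}\,\e,\qquad|v^\e(t)-e_1|\sim\e^2,\qquad|\e^{-1}m^\e(t)-e_1|\ge\frac{\e^2}{1+\e^2}.
\]
So the rates in \eqref{r1}, \eqref{r2} and \eqref{r4} are attained.

\medskip\noindent\textbf{Rate for $\rho^\e$ and regularity of the data.}
Let $v_0=0$ and $\rho_0=1+\alpha\cos(kx_1)$, with $k\in2\pi\mathbb N$ and $0<\alpha<1$. Let $f^\e$ solve the kinetic equation with $v^\e=0$. Its drag force is parallel to $e_1$, depends only on $(t,x_1)$ and has zero mean. It is therefore a gradient, and $(f^\e,0)$ solves \eqref{main}.

The displacement of a particle is $\e^{-1}$ times the time integral of a stationary Ornstein--Uhlenbeck process with covariance $e^{-|t-s|/\e^2}I$. It is independent of the initial position and Gaussian, with variance $2t-2\e^2(1-e^{-t/\e^2})$ in each coordinate. Hence
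\[
\rho^\e-\rho=\alpha e^{-k^2t}\Big(\exp\big(k^2\e^2(1-e^{-t/\e^2})\big)-1\Big)\cos(kx_1).
\]
For fixed $\alpha$, $k$ and $t>0$, this is of exact order $\e^2$, so the rate in \eqref{r3} is attained.

Now let $s>0$, and take $\alpha=k^{-s}$, $\e=1/k$ and $t=\e^2$. Then $\rho_0$ is bounded in $H^s$, while
\[
\|f^\e(t)-\rho(t)M\|_{L^1}\ge\|\rho^\e(t)-\rho(t)\|_{L^1}=c\,\e^s .
\]
Thus, with constants that depend on $\rho_0$ only through its $H^s$ norm, \eqref{r1} fails for $s<1$ and \eqref{r3} fails for $s<2$.

\section{Existence and comparison for the limiting density}\label{app:ad}

Let $v\in L^\infty L^2\cap L^2H^1$ be divergence free, and set $\mathcal Y=L^\infty(0,T;L^1\cap L^\infty)\cap L^2H^1$. The following facts are classical.

\begin{lemma}\label{lem:ad}
For $b_0\in L^1\cap L^\infty$, the equation $\pa_tb+\dv(bv)=\Delta b$ has a unique solution $b=\cS_vb_0$ in $\mathcal Y$ with datum $b_0$. Every distributional supersolution in $\mathcal Y$ with datum $b_0$ lies above it. The linear map $\cS_v$ preserves sign and mass and does not increase the $L^1$ norm. It therefore extends uniquely by continuity to data in $L^1$, with these three properties.
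\end{lemma}

\begin{proof}
Existence, preservation of sign and the $L^1$ bound follow by smoothing $v$ and using the maximum principle and the energy estimate. Mass is conserved because $b$ and $bv$ are integrable, so that spatial cutoffs can be removed.

Let $y\in\mathcal Y$ be a subsolution with zero datum, extended by zero to $t<0$. Let $y_\sigma$ be its mollification in $(t,x)$ by a nonnegative kernel supported in positive times. Testing the mollified inequality against $(y_\sigma)_+$ gives
\[
\frac12\|(y_\sigma)_+(t)\|_{L^2}^2\le\int_0^t\!\!\int_\Omega\big((yv)_\sigma-\nabla y_\sigma\big)\cdot\nabla(y_\sigma)_+\,dxds .
\]
Since $yv$ and $\nabla y$ are square integrable, we may let $\sigma\to0$. The drift term vanishes in the limit, because $y\nabla y_+=\frac12\nabla y_+^2$ and $y_+^2\in L^2H^1$. Hence $y_+=0$, which proves comparison and uniqueness.
\end{proof}

\end{document}
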